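\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Maximality loci for Temkin's metric]{Maximality Loci for Temkin's Metric in Positive Residue Characteristic}
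\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the locus where a pluricanonical form on a compact quasi-smooth Berkovich space is largest for Temkin's metric is piecewise linear, in every dimension and every residue characteristic. Neither resolution of singularities nor semistable reduction is assumed. It follows that the norms appearing in the non-Archimedean Ohsawa--Takegoshi theorem are computed on finite polyhedra when the weight has analytic singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The Ohsawa--Takegoshi theorem~\cite{OT} measures a holomorphic form of top degree by a weighted $L^2$ norm. On a Berkovich space, a supremum takes the place of the integral. Temkin~\cite{Tem} constructed a canonical metric $\|\cdot\|$ on the pluricanonical bundles, and Stevenson~\cite{Ste} proved an Ohsawa--Takegoshi theorem on the closed unit disc $X$ for the norms
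\begin{equation}\label{eq:norm}
\|f\|_\varphi\coloneqq\sup_{X\setminus\{\varphi=-\infty\}}|f|e^{-\varphi-A_X},\qquad A_X\coloneqq-\log\|dT\|.
\end{equation}
His argument rests on testing this supremum on a finite subtree of the disc. In higher dimensions a finite polyhedron should replace the tree. The existence of such a polyhedron is already a serious question when $\varphi=0$.

Let $k$ be an algebraically closed field, complete for a nontrivial non-Archimedean absolute value. Let $X$ be a compact, quasi-smooth, strictly $k$-analytic space of pure dimension. For a nonzero section $\eta$ of $\omega_{X/k}^{\otimes m}$, the function $x\mapsto\|\eta\|_x$ is upper semicontinuous. The set where it is largest is the \emph{maximality locus} $M(\eta)$. Temkin~\cite[\S8]{Tem} proved that $M(\eta)$ is a piecewise linear (PL) subspace of $X$ when $k$ has residue characteristic zero, and remarked that this hypothesis seemed unavoidable with the techniques available. We remove it.

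\begin{thmx}\label{thm:main}
In any residue characteristic, $M(\eta)$ is a compact PL subspace of $X$. In particular, all of its points are Abhyankar. The maximum of $\|\eta\|$ lies in $|k^\times|$.
\end{thmx}

Over a ground field that is not algebraically closed, the metric used in~\cite{Ste} is defined by passing to the completed algebraic closure. The maximality locus is then the image of the one in Theorem~\ref{thm:main}.

Loci of this kind were introduced by Kontsevich and Soibelman~\cite{KS} as bases of non-Archimedean SYZ fibrations. They were studied over discretely valued fields by Musta\c{t}\u{a}--Nicaise~\cite{MN} and Nicaise--Xu~\cite{NX}, and over trivially valued fields by Mauri--Mazzon--Stevenson~\cite{MMS}. The weight function of~\cite{MN} differs from Temkin's metric in positive residue characteristic, and we treat only the latter. If $X$ has a semistable model, then $M(\eta)$ lies in its skeleton~\cite[\S8]{Tem}, but such models are not known to exist in general. In residue characteristic zero one can pass to a finite cover that has one. In residue characteristic $p$ this changes the metric by the different of the cover, and so moves the maximality locus. Theorem~\ref{thm:main} shows, for example, that every smooth proper variety with trivial canonical bundle over $\mathbf{C}_p$ has an essential skeleton that is a finite polyhedron.

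The theorem applies to the norms~\eqref{eq:norm} in any dimension. Suppose that $\omega$ trivializes $\omega_{X/k}$, and put $A_X\coloneqq-\log\|\omega\|$.

\begin{thmx}\label{thm:application}
Let $X$ be connected and let $\varphi=c\log\max_j|g_j|$, where $c\in\Q_{>0}$ and $g_1,\dots,g_r$ are nonzero analytic functions on $X$. Let $f$ be a nonzero analytic function with $\|f\|_{(1+\epsilon)\varphi}<+\infty$ for some $\epsilon>0$. Then the supremum defining $\|f\|_\varphi$ is attained, and the points that attain it form a compact PL subspace of $X$.
\end{thmx}

The heart of Theorem~\ref{thm:main} is that a maximum cannot occur at a non-Abhyankar point. In characteristic zero, the analogous assertion for graded sequences of ideals is the Jonsson--Musta\c{t}\u{a} conjecture. Xu~\cite{Xu} proved its weak form for log canonical thresholds, and Bao, Guan, Mi, Sun, Yuan and Zhou~\cite{BGM} recently proved it in full by $L^2$ methods.

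We work first in equal characteristic $p$, by induction on the dimension. The main tool is an extension lemma of Ohsawa--Takegoshi type. It lifts logarithmic forms from the residue field of an Abhyankar point, with no loss in the norm and a fixed loss in the degree. Comparing it with the growth of a Hilbert function bounds the constant fields of Abhyankar maximizers, and this settles the case of a spherically complete ground field. The induction also passes through fields that are not spherically complete. For these we descend a lattice, using that the residue variety of a maximizer has no unipotent symmetry of a certain kind. Mixed characteristic follows by Scholze's tilting equivalence~\cite{Sch}.

Several of these ideas have precedents. Lifting sections by iterating the Cartier operator is a standard method, as in~\cite{MS}, and Canton~\cite{Can} defined log discrepancies by means of Cartier operators. The induction is close in spirit to Kedlaya's~\cite{Ked}, and our use of ultraproducts follows~\cite{dFM}. The descent step was suggested by Langton's algorithm~\cite{Lan} and by work of van den Dries and Kuhlmann on additive polynomials~\cite{vdDK}.

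Background on valuations and on Temkin's metric occupies \S\ref{section:preliminaries}. The induction is carried out in \S\ref{section:abhyankar}. Theorems~\ref{thm:main} and~\ref{thm:application} are deduced in \S\ref{section:proofs}.

\section{Preliminaries}\label{section:preliminaries}

Fix a prime $p$. The cardinality of a $p$-basis of a field of characteristic $p$ is its \emph{$p$-degree}. Under a finitely generated extension it grows by the transcendence degree. A \emph{ground field} $K$, with residue field $\kappa$, is one of the following:
\begin{enumerate}[(a)]
\item a trivially valued field of characteristic $p$ and finite $p$-degree;
\item a Hahn field $\kappa((\pi^\R))$, with $\kappa$ as in (a) and $|\pi^\gamma|=e^{-\gamma}$;
\item a complete algebraically closed field of mixed characteristic $(0,p)$ with value group $\R_{>0}$.
\end{enumerate}
In case (b), $K$ is spherically complete and a $p$-basis of $\kappa$ is a $p$-basis of $K$. Throughout, $F$ is a finitely generated extension of $K$.

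\subsection{Valuations}
Valuations on $F$ extend that of $K$ and may have any rank. Real valuations are called \emph{points}, and carry the topology of pointwise convergence. Write $\kappa(w)$ for the residue field of $w$ and $\Gr(w)$ for the fraction field of its graded ring. We say that $w$ is \emph{monomial} in a tuple $z$ if the initial forms of $z$ are algebraically independent over $\Gr(K)$. It is \emph{Abhyankar} if it is monomial in a transcendence basis. A monomial valuation on $K(z)$ is defectless, by the generalized stability theorem~\cite{Kuh}. In case (a), a \emph{prime divisor} is a discrete Abhyankar valuation of rank one.

The following form of the polyhedral structure of skeleta (compare~\cite{Duc}) lets us pass from higher rank to rank one.

\begin{lemma}\label{lemma:cell}
Let $w$ be monomial in a transcendence basis $z$, and let $\Phi\subset F^\times$ be finite. There are an element $\varepsilon\in F$ with $|\varepsilon-1|_w<1$ and a finite system of monomial equations and strict inequalities, with coefficients in $|K^\times|$ and satisfied by $|z|_w$, such that the following hold for every real solution $\rho$.
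\begin{enumerate}[(i)]
\item Exactly one point $w_\rho$ is monomial in $z$ with $|z|=\rho$ and $|\varepsilon-1|<1$.
\item For $f\in\Phi$, the value $|f|_{w_\rho}$ is a monomial in $\rho$ with rational exponents, and it compares with $1$ as $|f|_w$ does.
\item There is an isomorphism $\Gr(w)\simeq\Gr(w_\rho)$ over $\Gr(K)$ that preserves the initial forms of the elements of $\Phi$.
\end{enumerate}
\end{lemma}

Real solutions exist, since the system is linear in $\log\rho$ and is solvable in an ordered extension of $\R$. They form a convex set in logarithmic coordinates. In case (a) we may take $\log\rho$ rational.

\begin{proof}
Let $w=w_1,\dots,w_r$ be the extensions of $w|_{K(z)}$ to $F$, and consider the spectral norm $\max_i|\cdot|_{w_i}$. By the approximation theorem, its graded ring is the product of those of the $w_i$, and every $f\in F^\times$ is a quotient of two elements whose spectral norm is attained at $w$. So we may assume that the elements of $\Phi$ have this property. Let $\varepsilon$ lift the idempotent of $w$. Since $K(z)$ is defectless, $F$ has an orthogonal basis $(b_i)$ over $K(z)$. Write each spectral norm $|b_i|$ as a monomial in $|z|_w$ with rational exponents.

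Expand $1$, $\varepsilon$, the products $b_ib_j$ and the elements of $\Phi$ in this basis, and write the coefficients as quotients of polynomials in $z$. Let the system record all comparisons among the finitely many monomials needed to compute the norms and initial forms of these expansions, and to compare the norms with $1$.

For a real solution $\rho$, declare the $b_i$ orthogonal, with norms given by the same monomials. This defines a submultiplicative norm on $F$. After tensoring with $\Gr(K)(z)$, its graded ring has the same structure constants as before, so it is $\prod_i\Gr(w_i)$. This ring is reduced, so the new norm is power-multiplicative, and hence is the spectral norm. Take for $w_\rho$ the extension singled out by $\varepsilon$.
\end{proof}

\subsection{Temkin's metric}
Let $\Omega_F$ denote the absolute differentials of $F$ in characteristic $p$, and $\Omega_{F/K}$ in case (c). Let $\omega_F$ be its top exterior power. A \emph{frame} is a tuple $y$ whose differentials form a basis of $\Omega_F$. In characteristic $p$ this means a $p$-basis. Put $\dlog y\coloneqq\bigwedge_i dy_i/y_i$. The \emph{Jacobians} of a nonzero $\omega\in\omega_F$ are the elements $h=\dlog y/\omega$ of $F^\times$. For a point $x$, set
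\[
\|\omega\|_x\coloneqq\inf\{|h|_x^{-1}: h\text{ a Jacobian of }\omega\}.
\]
On a smooth variety over an algebraically closed field, this formula gives Temkin's metric at the valuations of the function field, because the metric can be computed on a dense subfield of $\cH(x)$; see~\cite[\S\S5--6]{Tem}. At all other points the metric vanishes. For a prime divisor $P$ we write $a(P)\coloneqq-\log\|\omega\|_P$ for the log discrepancy.

We use four elementary properties.
\begin{enumerate}[(K1)]
\item Let $w$ be Abhyankar. Call $y$ \emph{adapted} to $w$ if its initial forms are a $p$-basis of $\Gr(w)$. Then $w$ is monomial in a transcendence basis contained in $y$. Suppose that the characteristic is $p$ or that $w$ is real. Then $y$ is a frame, and every frame $y'$ satisfies $|\dlog y'/\dlog y|_w\le1$, with equality exactly when $y'$ is adapted.
\item In cases (b) and (c), let $x$ be an Abhyankar point with $\|\omega\|_x=1$. Then $\omega$ has a reduction $\tilde\omega\in\omega_{\kappa(x)}$, whose Jacobians are the nonzero residues of the Jacobians of $\omega$.
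\item If $x'$ extends $x$ to $F(s)$, then $\|\omega\wedge\dlog s\|_{x'}\le\|\omega\|_x$, with equality for Gauss extensions.
\item If $F\subset F'$ and frames of $F$ are frames of $F'$, then restricting a point to $F$ does not decrease $\|\omega\|$.
\end{enumerate}
For (K1), the derivations $y_i\partial/\partial y_i$ do not increase $|\cdot|_w$, and they induce the corresponding derivations of $\Gr(w)$. In characteristic $p$ this holds because the monomials $y^\alpha$, $0\le\alpha_i<p$, are an orthogonal basis over $F^p$. In case (c) it holds because $\cH(w)$ is unramified over the completion of $K(y)$. Property (K2) follows. For (K3), note that at a Gauss extension $\dlog\sum a_is^i$ is a combination of the $\dlog a_i$ and $\dlog s$ with coefficients of norm at most $1$. Property (K4) is immediate.

\begin{lemma}\label{lemma:move}
Let $x$ be as in {\rm(K2)}, and let $P$ be a prime divisor of $\kappa(x)/\kappa$ with $a(P)\le0$ for $\tilde\omega$. Let $f_1,\dots,f_r$ satisfy $|f_i|_x\le1$ and $\ord_P\tilde f_i\ge0$. Then every neighborhood of $x$ contains a point $x'$ with $|f_i|_{x'}\le1$ and $\|\omega\|_{x'}\ge1$. The last inequality is strict if $a(P)<0$.

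Suppose also that $x$ is monomial in a tuple of units $(u,g)$, that $P$ is trivial on $\kappa(\tilde u)$, and that $\ord_P\tilde g<0$. Then we may take $x'$ monomial in $(u,g)$, with $|u_i|=1$ and $|g|>1$.
\end{lemma}

\begin{proof}
Let $w$ be the composite of $x$ and $P$, and let $y$ lift a frame adapted to $P$. Then $y$ is adapted to $w$, and $|\omega/\dlog y|_w\ge1$, strictly if $a(P)<0$. The strict inequalities defining a neighborhood of $x$ hold at $w$. Apply Lemma~\ref{lemma:cell} and (K1), with $z$ containing $(u,g)$ for the last assertion.
\end{proof}

\subsection{The Cartier operator and finite extensions}
Suppose that the characteristic is $p$. For a frame $y$ and $f=\sum f_\alpha^py^\alpha$, put $C_y(f)\coloneqq f_0$. If $h=\dlog y/\omega$, put $C_\omega(f)\coloneqq C_y(h^{p-1}f)$. This does not depend on $y$, since $C_\omega(f)\omega$ is the image of $f\omega$ under the Cartier operator. We have
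\begin{equation}\label{eq:cartier}
C_\omega(a^pf)=aC_\omega(f),\qquad C_\omega(h)=h\quad\text{for every Jacobian }h.
\end{equation}
In the situation of (K2), $C_\omega$ reduces to $C_{\tilde\omega}$. At every point $x$,
\begin{equation}\label{eq:cartiernorm}
\sup_{f\ne0}|C_\omega(f)|_x^p/|f|_x=\|\omega\|_x^{1-p}.
\end{equation}
Indeed, taking $f=h$ gives one inequality. For the other, choose $y$ with $|h|_x\|\omega\|_x\ge e^{-\epsilon}$. The derivations $\delta_i=y_i\partial/\partial y_i$ then have norm at most $e^\epsilon$, and $C_y(f)^p=\prod_i(1-\delta_i^{p-1})f$. Let $\epsilon\to0$.

In the rest of this section, $K$ is of type (b) or (c). Let $F/F_0$ be a finite separable extension over $K$, let $x_0$ be the restriction of $x$, and let $\omega\in\omega_{F_0}$. Then
\begin{equation}\label{eq:different}
\|\omega\|_x=|\Tr_x|\cdot\|\omega\|_{x_0},
\end{equation}
where $|\Tr_x|$ is the operator norm of the trace $\cH(x)\to\cH(x_0)$, that is, the absolute value of the different. In case (c), this is the description of the different by K\"ahler differentials; see~\cite[\S\S6.3, 6.5]{GR} and~\cite[\S5]{Tem}.

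In characteristic $p$, it follows from~\eqref{eq:cartiernorm}. Suppose that $T$ is a nonzero bounded linear map to a subfield, with $C_{\omega_0}T=TC_\omega$. Taking norms of both sides gives $\|\omega_0\|^{1-p}|T|=|T|^p\|\omega\|^{1-p}$, so
\begin{equation}\label{eq:T}
\|\omega\|=|T|\cdot\|\omega_0\|.
\end{equation}
Apply this to the trace between the henselizations.

\begin{lemma}\label{lemma:finite}
Let $F/F_0$ be any finite extension over $K$, let $\omega_0\in\omega_{F_0}$ be nonzero, and let $\|\omega\|_v>0$. Then $\|\omega_0\|_v>0$. For each $\epsilon>0$, all points $x$ near $v$ satisfy
\[
\|\omega\|_x/\|\omega\|_v\ge(1-\epsilon)\|\omega_0\|_x/\|\omega_0\|_v.
\]
\end{lemma}

\begin{proof}
The assertion is independent of the choice of forms and is transitive in towers. In the separable case we must show that $|\Tr_x|$ is lower semicontinuous. Choose a nearly orthogonal basis $(e_i)$ of $\cH(v)/\cH(v_0)$ consisting of germs of analytic functions. Its trace dual satisfies $|e_i||e_i^*|<(1+\epsilon)/|\Tr_v|$ at $v$, hence near $v$. At a nearby point $x$ we have
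\begin{equation}\label{eq:dual}
f=\sum\nolimits_ie_i\Tr_x(e_i^*f),\qquad f\in\cH(x).
\end{equation}
Thus $|\Tr_x|\ge|\Tr_v|/(1+\epsilon)$.

It remains to treat $F=F_0(b^{1/p})$. Choose a frame $(b,y)$ of $F_0$, and take $\omega_0=\dlog(b,y)$ and $\omega=\dlog(b^{1/p},y)$. The $F_0$-linear projection $T(f)=C_{\omega_0}(f^p)$ satisfies $C_{\omega_0}T=TC_\omega$, as one checks on monomials. It is bounded wherever $C_{\omega_0}$ is. It is also bounded wherever $C_\omega$ is, since it is $F^p$-linear. Now use~\eqref{eq:T}, noting that $|T|_x=\sup|Tf|_x/|f|_x$ is lower semicontinuous.
\end{proof}

For a tuple $u$, the \emph{fibre of $u$} is the set of points that are monomial in $u$ with $|u_i|=1$. A point $v$ of the fibre is \emph{algebraic} if $\kappa(v)$ is algebraic over $\kappa(\tilde u)$. Near such a point, every $|f|$ is constant on the fibre. Indeed, scale $f$ so that $|f|_v=1$, and let $Q$ be a monic lift of the minimal polynomial of $\tilde f$. The open condition $|Q(f)|<1$ forces $|f|=1$.

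\begin{lemma}\label{lemma:density}
Let $v$ be an algebraic point of the fibre of $u$, with $\|\omega\|_v>0$, and suppose that $\trdeg F/K(u)>0$. For every $\epsilon>0$, every neighborhood of $v$ in the fibre contains a non-algebraic point $x$ with $\|\omega\|_x\ge(1-\epsilon)\|\omega\|_v$.
\end{lemma}

\begin{proof}
Let $F$ be finite over $F_0=K(u,T_1,\dots,T_r)$. Let $\omega_0$ be the wedge of the differentials of these variables and, in case (b), of a $p$-basis of $K$. Extend $v|_{F_0}$ to $F_0(s)$ by the Gauss valuation of radius $\rho$, and pull back to $F_0$ by $T_r\mapsto T_r+s$. This gives a continuous path $v_\rho$ starting at $v|_{F_0}$. The substitution is an automorphism of $F_0(s)$ that preserves $\omega_0\wedge\dlog s$. Hence $\|\omega_0\|_{v_\rho}\ge\|\omega_0\|_v$ by (K3).

Let $\rho_0\ge0$ be the largest radius with $v_{\rho_0}=v|_{F_0}$. For a polynomial $f$, the function $\log|f|_{v_\rho}$ is convex and nondecreasing in $\log\rho$. So at each $\rho>\rho_0$ some $|f|$ is strictly increasing, and $v_\rho$ is not algebraic. By continuity of roots, $v_\rho$ has extensions to $F$ that tend to $v$ as $\rho\to\rho_0$. Apply Lemma~\ref{lemma:finite}.
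\end{proof}

\subsection{Domains and maximizers}
A \emph{chart} for $\omega$ is an algebra $R=K[g_1,\dots,g_N]$ with fraction field $F$, together with a frame $t$ of units of $R$, such that $\omega/\dlog t\in R^\times$. We require $R=\bigoplus R^pt^\alpha$ in case (b), and that $R$ be \'etale over $K[t]$ in case (c). A \emph{domain} is a set of points
\[
U=\{|f_1|\le1,\dots,|f_r|\le1\},\qquad f_i\in R,
\]
where the $f_i$ include a nonzero scalar multiple of each $g_j$. Every finite subset of $F$ lies in some chart.

For $\lambda>0$, the set $\{x\in U:\|\omega\|_x\ge\lambda\}$ is compact. Indeed, on this set
\begin{equation}\label{eq:derivation}
\lambda\,|t_i\,\partial f/\partial t_i|\le|\omega/\dlog t|\cdot|f|,\qquad f\in R.
\end{equation}
So the kernel of any limit seminorm on $R$ is a prime ideal stable under the $\partial/\partial t_i$. Such an ideal is zero. In case (b), this is because it equals its own Frobenius power.

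Write $U_u$ for the intersection of $U$ with the fibre of $u$. A \emph{maximizer} of $U$, or of $U_u$, is a point at which $\|\omega\|$ attains a positive maximum on that set.

Let $K$ be a Hahn field. Let $R_m$ be the space of polynomials of degree at most $m$ in the $g_j$, and put $H(m)\coloneqq\dim_KR_m$. Counting standard monomials gives $(m+1)H(m+1)\le(m+N+1)H(m)$. Hence
\begin{equation}\label{eq:hilbert}
H(m')\le(m'/m)^NH(m)\quad\text{for integers }m'\ge m\ge1.
\end{equation}
Also, $H$ is strictly increasing if $\trdeg F/K>0$. For an integer $d\ge1$, we say that $U$ has \emph{degree at most $d$} if all $f_i$ lie in $R_d$ and
\[
C_\omega^e(R_m)\subseteq R_{m/p^e+d}\quad\text{for all }e\text{ and }m.
\]
Such a $d$ exists, because~\eqref{eq:cartier} gives $C_\omega(R_m)\subseteq R_{m/p+d_0}$ for some $d_0$.

For a tuple $u$ in $R$, embed $K(u)$ in the Hahn field $K'\coloneqq\kappa(u)((\pi^\R))$. The total ring of fractions of $F\otimes_{K(u)}K'$ is a finite product of fields $F'$. Frames of $F$ are frames of $F'$. The same $g_j$ and $f_i$ define a chart $R'$ and a domain $U'$ over $K'$. The Hilbert function of $R'$ is at most $H$. Since $K'$ is spanned over $K\cdot K'^{q}$ by the $u^\alpha$ with $\alpha_i<q=p^e$, the degree of $U'$ is at most $d+\sum\deg u_i$.

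\begin{lemma}\label{lemma:basechange}
Every Abhyankar maximizer of $U_u$ extends to a maximizer of one of the domains $U'$, with the same residue field.
\end{lemma}

\begin{proof}
Let the point be monomial in the transcendence basis $(u,z)$. Amalgamate it with the monomial valuation on $K'(z)$. Since $K(u,z)$ is defectless and $K'(z)$ is an immediate extension of it, the residue field does not change. By (K1), neither does $\|\omega\|$. Conclude by (K4).
\end{proof}

\section{Maximizers in characteristic \texorpdfstring{$p$}{p}}\label{section:abhyankar}

This section proves the following relative statement, from which Theorem~\ref{thm:main} will be derived.

\begin{theorem}\label{thm:variant}
Let $U$ be a domain over a Hahn field $K$, and let $u$ be a possibly empty tuple in $R$. Then every maximizer of $U_u$ is Abhyankar.
\end{theorem}

We argue by induction on the \emph{relative dimension} $\trdeg F/K(u)$. Relative dimension zero is trivial. Fix $n\ge1$ and assume the theorem in relative dimension less than $n$, over all Hahn fields. The auxiliary results below are proved in relative dimension at most $n$. Once the induction is complete, they hold in every dimension.

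A non-algebraic maximizer of $U_u$ is a maximizer of $U_{(u,g)}$ for some $g\in R$, so it is Abhyankar by induction. Our task is therefore to rule out algebraic maximizers.

\subsection{Finitely many Jacobians}

\begin{proposition}\label{prop:trivial}
Let $S$ be a ground field of type {\rm(a)}, let $E/S$ be finitely generated of transcendence degree at most $n$, and let $\theta\in\omega_E$ be nonzero. Let $w$ be a valuation on $E$.
\begin{enumerate}[(i)]
\item Suppose that $|h|_w<1$ for all Jacobians $h$ of $\theta$, and that $|f_i|_w\le1$ for finitely many $f_i$. Then some prime divisor has $a(P)<0$ and $\ord_Pf_i\ge0$.
\item Suppose that $|h|_w\le1$ for all Jacobians, and that $|g|_w>1$. Then some prime divisor has $a(P)\le0$ and $\ord_Pg<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (K1) and Lemma~\ref{lemma:cell}, it suffices to find an Abhyankar valuation satisfying the hypotheses. We use induction on $\trdeg E/S$. The valuation $w$ is nontrivial. Its rank one coarsening $w_1$ has $\|\theta\|_{w_1}\ge1$.

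Suppose first that $w_1$ is Abhyankar and $\|\theta\|_{w_1}=1$. In (ii), we are done if $|g|_{w_1}>1$, so assume that $|g|_{w_1}=1$. Fix a tuple $y'$ whose values are a basis of the value group, and let $y''$ lift a frame of $\kappa(w_1)$. The residue of $\theta/\dlog(y',y'')$, multiplied by $\dlog\tilde y''$, is a form on $\kappa(w_1)$. Its Jacobians are residues of Jacobians of $\theta$. Apply the induction hypothesis to the valuation induced by $w$ on $\kappa(w_1)$, and compose the result with $w_1$.

In the remaining cases, choose $g$ in (i) to be any element with $|g|_{w_1}>1$. In both (i) and (ii), $w_1$ is then monomial in $g$. It suffices to find an Abhyankar point $w_2$ that agrees with $w_1$ on $S(g)$ and has $|f_i|\le1$ and $\|\theta\|_{w_2}>1$. Indeed, if $|g|_{w_2}=1$ in (ii), we compose $w_2$ with a prime divisor at which $\tilde g$ has a pole. If $w_1$ is Abhyankar, take $w_2=w_1$.

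Assume that $w_1$ is not Abhyankar. Put $K=S((\pi^\R))$ and $F=\Frac(E\otimes_SK)$. A point $v$ of $E$ extends to a point $v^K$ of $F$ by the tensor norm. Its residue field is $\Gr(v)$, so $v^K$ is Abhyankar if and only if $v$ is. Moreover $\|\theta\|_{v^K}=\|\theta\|_v$. To see this, let $\tau$ be a $p$-basis of $S$. The derivations $\partial/\partial\tau_i$ of $K$ have norm $1$. So the $\dlog$ of any element of $F^\times$ is a combination of $\dlog$'s of elements of $E^\times$, with coefficients of norm at most $1$.

Take a chart defined over $S$ and containing $g$ and the $f_i$. Let $U\ni w_1^K$ be the domain given by the $f_i$ and by bounds on the generators. Let $u$ be a scalar multiple of $g$ with norm $1$ at $w_1^K$. If $x$ is a maximizer of $U_u$ and $w_2\coloneqq x|_E$, then $w_2^K$ is also a maximizer, by (K4). The relative dimension is less than $n$. Hence $w_2$ is Abhyankar and $w_1^K$ is not a maximizer. Thus $\|\theta\|_{w_2}>\|\theta\|_{w_1}\ge1$.
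\end{proof}

The valuative criteria for the unit ideal and for integrality give the following.

\begin{corollary}\label{cor:relation}
In the setting of Proposition~\ref{prop:trivial}:
\begin{enumerate}[(i)]
\item If $a(P)\ge0$ for all $P$, then $1=Q(h_1,\dots,h_r)$ for some Jacobians $h_i$ and some polynomial $Q$ over $S$ without constant term.
\item If $a(P)>0$ whenever $\ord_Pg<0$, then $g$ is integral over the $S$-algebra generated by the Jacobians.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{prop:finite}
Let $U$ be a domain of dimension at most $n$ over a ground field of type {\rm(b)} or {\rm(c)}. Suppose that the maximum of $\|\omega\|$ on $U$ is $1$ and that all maximizers are Abhyankar. Then there are finitely many Jacobians such that every valuation $w$ with all $|f_i|_w\le1$ has $|h|_w\ge1$ for one of them.
\end{proposition}

\begin{proof}
Otherwise, quasi-compactness of the Riemann--Zariski space gives such a $w$ with $|h|_w<1$ for all Jacobians. Put $|f|_x\coloneqq\inf\{|a|:a\in K,\ |f|_w\le|a|\}$ for $f\in R$. This multiplicative seminorm satisfies~\eqref{eq:derivation} with $\lambda=1$, so it is a point of $U$. It has $\|\omega\|_x\ge1$, so it is an Abhyankar maximizer. The valuation $w$ is the composite of $x$ with a valuation on $\kappa(x)$. By (K2) and Proposition~\ref{prop:trivial}(i), some prime divisor of $\kappa(x)$ has $a(P)<0$ and $\ord_P\tilde f_i\ge0$. Lemma~\ref{lemma:move} now contradicts maximality.
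\end{proof}

\subsection{An Ohsawa--Takegoshi-type extension lemma}
Let $K$ be a Hahn field, let $U$ have degree at most $d$, and suppose that the members of $u$ lie in $R_d$. A constant is \emph{uniform} if it depends only on $N$, $p$ and the $p$-degree of $\kappa$. For $x\in U_u$, put
\[
W_m=W_m(x)\coloneqq\{\tilde f:f\in R_m,\ |f|_x\le1\}\subseteq\kappa(x).
\]
Then $W_aW_b\subseteq W_{a+b}$. Since $K$ is spherically complete, $\dim_\kappa W_m=H(m)$.

In this subsection $x$ is Abhyankar, and $\omega$ is scaled so that $\|\omega\|_x=1$. Put
\[
E\coloneqq\kappa(x),\qquad C\coloneqq C_{\tilde\omega},\qquad\kappa'\coloneqq\kappa(\tilde u),\qquad d'\coloneqq(N+1)d.
\]
Let $D>d'$ be an integer such that $W_{D-1}$ is algebraic over $\kappa'$. Let $S$ be the field $\kappa'[W_{D-1}]$, and put $V_m\coloneqq S\cdot W_m$ and $V\coloneqq\bigcup V_m$. Choose $M$ with $S\subseteq\kappa'W_M$. For $q=p^e$, the field $\kappa'$ is spanned over $\kappa\cdot\kappa'^q$ by the $\tilde u^\alpha$ with $\alpha_i<q$. Therefore
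\begin{equation}\label{eq:degree}
C^e(V_m)\subseteq\kappa'W_{(m+M)/q+d'}.
\end{equation}

\begin{lemma}\label{lemma:extension}
Let $m$ be an integer, let $f\in V_m$, and let $h$ be a Jacobian of $\tilde\omega$ with $fh\in V$. Then $S\cdot fh\subseteq\kappa'W_{m+d'}$.
\end{lemma}

When $u$ is empty, this says that every form $sf\dlog y$, with $s\in S$, extends from the residue field to a form of norm at most one at $x$ and of degree at most $m+d'$. The bound is independent of the degrees of $s$ and $y$.

\begin{proof}
Let $fh\in V_{M'}$ and $s\in S$. By~\eqref{eq:cartier},
\[
sfh=C^e\bigl(s^qf^{q-1}\cdot fh\bigr)\in C^e(V_{(q-1)m+M'}).
\]
Apply~\eqref{eq:degree} with $e$ large.
\end{proof}

\begin{proposition}\label{prop:local}
For every integer $A\ge1$ there is an integer $B>N+1$, depending only on $A$ and uniform data, with the following property. Suppose that $1\le\trdeg E/\kappa'\le n$ and $D\ge Bd$. Suppose that $W_{D-1}$ is algebraic over $\kappa'$ and that $W_{AD}$ contains a transcendence basis of $E/\kappa'$.
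\begin{enumerate}[(i)]
\item If $u$ is empty, then some prime divisor of $E/\kappa$ has $a(P)<0$.
\item If $g\in W_D$ is transcendental over $\kappa'$, then some prime divisor of $E/\kappa'$ has $a(P)\le0$ and $\ord_Pg<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $E$ has bounded degree over $S$.} If elements $e_i\in W_{tD}$ are independent over $S$, then the spaces $e_iW_{D-1}$ are in direct sum in $W_{(t+1)D}$. By~\eqref{eq:hilbert},
\begin{equation}\label{eq:bounded}
\dim_SV_{tD}\le(2t+2)^N\qquad\text{for all integers }t\ge1.
\end{equation}
Let $z$ be any transcendence basis of $E/S$ contained in $V_{tD}$, and let $b_i\in V$ span $E$ over $S(z)$. Then $E=C^e(E)$ is spanned over $S(z)$ by the sets $C^e(Sz^\beta b_i)$ with $\beta_j<q$. For large $e$ these lie in $V_{(nt+1)D}$, by~\eqref{eq:degree}. So $[E:S(z)]$ is bounded in terms of $t$ and $N$. Given $b\in V_{tD}$, apply this to all transcendence bases contained in $(z,b)$. It follows that the irreducible relation between $z$ and $b$ has bounded degree in every variable.

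The field $S$ has a $p$-basis contained in $\kappa\cup W_{D-1}$. Hence $C(V_{tD})\subseteq V_{t'D}$, where $t'$ depends only on $t$ and uniform data.

\emph{Step 2: passing to a limit.} Suppose that (i), or (ii), fails for a sequence of examples with $D/d\to\infty$. Take ultraproducts along a nonprincipal ultrafilter. Let $\mathbf S$ and ${}^*E$ be the ultraproducts of the fields $S$ and $E$. Let $\mathbf V\subseteq{}^*E$ be the ring of sequences that lie in $V_{tD}$ for some fixed $t$, and put $\mathbf E\coloneqq\Frac\mathbf V$. Fix transcendence bases $z$ in $W_{AD}$.

By~\cite{vdDS}, the ultraproduct ${}^*(S(z))$ is a regular extension of $\mathbf S(z)$. By Step~1, $\mathbf E$ is algebraic over $\mathbf S(z)$ and spans ${}^*E$ over ${}^*(S(z))$. So $\mathbf E/\mathbf S(z)$ is finite and ${}^*E=\mathbf E\otimes_{\mathbf S(z)}{}^*(S(z))$. In particular, ${}^*E/\mathbf E$ is regular, and frames of $\mathbf E$ are frames of ${}^*E$.

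Let $y$ be such a frame and $h=\dlog y/\tilde\omega$. The operator $C$ preserves $\mathbf V$, hence $\mathbf E$. So $h^{p-1}=\sum C(y^{-\alpha})^py^\alpha$ lies in $\mathbf E$, and therefore so does $h$. Thus $\tilde\omega$ is a form on $\mathbf E$.

A prime divisor of $\mathbf E/\mathbf S$ gives prime divisors of almost all the fields $E/S$, with the same $a(P)$ and $\ord_Pg$. Indeed, realize it as a principal prime ideal on an affine model, and use that prime ideals of a polynomial ring over $\mathbf S$ stay prime in the ultraproduct of the polynomial rings~\cite{vdDS}. An adapted frame stays adapted, since frames of the residue field stay frames as above.

So the conclusion fails for $\mathbf E$, and Corollary~\ref{cor:relation} provides a relation involving Jacobians $h=(h_1,\dots,h_r)$. Let $\ell$ bound its degree in $h$. Choose a nonzero $c\in\mathbf V$ with $ch^\alpha\in\mathbf V$ for $|\alpha|\le\ell$. We now work in almost all of the examples, where $c\in V_{tD}$ with $t$ fixed.

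\emph{Step 3: proof of {\rm(i)}.} The relation is $1=Q(h)$ with $Q(0)=0$. Let $m\le tD$ be the least integer with $c\in V_m$. Applying Lemma~\ref{lemma:extension} at most $\ell$ times to each term of $cQ(h)$, we get
\[
Sc\subseteq W_{m+\ell d'},\qquad Sc\cap W_{m-1}=0.
\]
Since $[S:\kappa]\ge H(D-1)$, this gives $m+\ell d'\ge D-1$ and
\[
H(D-1)\le H(m+\ell d')-H(m-1)\le(2t)^NH(D-1)\left(\Bigl(\frac{m+\ell d'}{m-1}\Bigr)^N-1\right).
\]
The last factor tends to $0$, a contradiction.

\emph{Step 4: proof of {\rm(ii)}.} The relation is $g^b=\sum_{i<b}g^iQ_i(h)$. Suppose that $cg^j,\dots,cg^{j+b-1}$ lie in $V_m$. Then $cg^{j+b}\in V_{m+\ell d'}$ by Lemma~\ref{lemma:extension}. So all $cg^j$ with $j\le D/d$ lie in $V_{t''D}$ for a fixed $t''$. They are independent over $S$, contrary to~\eqref{eq:bounded}.
\end{proof}

\subsection{Abhyankar maximizers}
We keep the notation $W_m(x)$ and the assumptions on $U$ and $u$.

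\begin{lemma}\label{lemma:algebraic}
Let $v\in U_u$ and suppose that $W_m(v)$ is algebraic over $\kappa(\tilde u)$. Let $e=(e_a)$ be a basis of $R_m$ that is orthonormal at $v$. Let polynomials $Q_b$ lift generators of the ideal of relations among the $\tilde e_a$ over $\kappa(\tilde u)$. If $x\in U_u$ satisfies $|e_a|_x\le1$ and $|Q_b(e)|_x<1$ for all $a$ and $b$, then $W_m(x)$ is algebraic over $\kappa(\tilde u)$.
\end{lemma}

\begin{proof}
The ideal is maximal, so the residues of the $e_a$ at $x$ satisfy exactly the same relations as at $v$. In particular they are independent over $\kappa$, so they span $W_m(x)$.
\end{proof}

We may include among the $Q_b$ a monic polynomial in each single variable. The conditions then reduce to $|Q_b(e)|<1$, and they define an open neighborhood of $v$ in $U_u$.

\begin{proposition}\label{prop:maximum}
There is a uniform constant $A$ with the following property. Let the relative dimension be at most $n$, let $\lambda>0$, and let $\Sigma$ be a nonempty open and closed subset of $\Sigma_\lambda\coloneqq\{x\in U_u:\|\omega\|_x\ge\lambda\}$. Then $\Sigma$ contains an Abhyankar point $x$ such that $W_{Ad}(x)$ contains a transcendence basis of $\kappa(x)/\kappa(\tilde u)$.
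\end{proposition}

\begin{proof}
We use induction on the relative dimension, the case of dimension zero being trivial. Let $A'$ be the constant in one dimension less, let $B$ correspond to $A'$ in Proposition~\ref{prop:local}, and put $A\coloneqq A'B$.

\emph{Case 1: $\Sigma$ contains a non-algebraic point.} Let $D$ be least such that some $g\in R_D$ has residue transcendental over $\kappa(\tilde u)$ at some point of $\Sigma$. The points of $\Sigma$ that are monomial in $(u,g)$ form a nonempty compact set. Rescale $g$ so that the maximum of $|g|$ on this set is $1$. Apply the induction hypothesis to $\Sigma\cap U_{(u,g)}$. It gives an Abhyankar point $x$ with a transcendence basis in $W_{A'\max(d,D)}(x)$.

If $D<Bd$, we are done. Otherwise Proposition~\ref{prop:local}(ii) applies, since $W_{D-1}(x)$ is algebraic by the choice of $D$. The residues $\tilde f_i$ are algebraic over $\kappa(\tilde u)$, so they have no pole along the resulting divisor. Lemma~\ref{lemma:move} then gives a point of $\Sigma$ that is monomial in $(u,g)$ with $|g|>1$. This is a contradiction.

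\emph{Case 2: all points of $\Sigma$ are algebraic.} We show that this is impossible. Choose $v\in\Sigma$, and let $\Omega$ be its neighborhood from Lemma~\ref{lemma:algebraic} for $m=Ad$. The functions $|Q_b(e)|$ are locally constant near $\Sigma$, so $\Sigma\cap\Omega$ is compact and open in $\Sigma_\lambda$. Choose an open set $\Omega'$ with $v\in\Omega'\subseteq\Omega$ whose boundary misses $\Sigma_\lambda$. By compactness, the boundary misses $\Sigma_{\lambda'}$ for some $\lambda'<\lambda$. Then $\Omega'\cap\Sigma_{\lambda'}$ is open and closed in $\Sigma_{\lambda'}$, and it contains a non-algebraic point by Lemma~\ref{lemma:density}. Case~1 gives a point of $\Omega$ at which $W_{Ad}$ is not algebraic, contrary to the choice of $\Omega$.
\end{proof}

Applying the proposition to smaller domains, we see that \emph{the Abhyankar maximizers are dense among the maximizers of $U_u$}.

\begin{proposition}\label{prop:constants}
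There is a uniform constant $A_0$ with the following property. Let $U$ have dimension at most $n$, let $x$ be an Abhyankar maximizer of $U$, and let $S$ be the algebraic closure of $\kappa$ in $\kappa(x)$. Then $[S:\kappa]\le H(A_0d)$.
\end{proposition}

\begin{proof}
We use induction on the dimension. In dimension zero, $R=C_\omega^e(R)=R_d$ for large $e$, which gives the bound.

In positive dimension, let $D$ be least such that some $g\in R_D$ has transcendental residue at $x$. Apply Lemma~\ref{lemma:basechange} with $u=g$, and then the induction hypothesis over $K'$. For a uniform $A_1$ we get
\[
[S:\kappa]=[S(\tilde g):\kappa(\tilde g)]\le H(A_1(d+D)).
\]
It remains to bound $D/d$, so assume that $D>d$. Put $W\coloneqq W_{D-1}(x)\subseteq S$. By~\eqref{eq:hilbert}, $[S:\kappa]\le(4A_1)^N\dim W$.

We use the linear Kneser theorem~\cite{BSZ}. It states that nonzero finite-dimensional subspaces $Y,Y'$ of a field extension satisfy $\dim YY'\ge\dim Y+\dim Y'-\dim T$, where $T$ is the field stabilizing $YY'$. Let $T$ be the stabilizer of $W^{i+1}$. If $W\subseteq T$, then $W^{i+1}=\kappa[W]$. If not, then $\dim WT\ge2\dim T$. The theorem, applied to $W^iT$ and $WT$, then gives $\dim W^{i+1}\ge\dim W^i+\frac12\dim W$. Hence $W^r=\kappa[W]$ for a uniform $r$, and the ideal of relations among a basis of $W$ is generated in degree at most $r+1$.

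By Lemma~\ref{lemma:algebraic}, there is a domain $U_1$ of degree at most $(r+1)D$, with $x\in U_1\subseteq U$, on which $W_{D-1}$ is algebraic. Proposition~\ref{prop:maximum} gives an Abhyankar maximizer $x_1$ of $U_1$ with a transcendence basis in $W_{A(r+1)D}(x_1)$. It is also a maximizer of $U$, and the functions defining $U$ have algebraic residues at $x_1$. By Lemma~\ref{lemma:move}, no prime divisor of $\kappa(x_1)$ has $a(P)<0$. So Proposition~\ref{prop:local}(i) bounds $D/d$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variant} for empty $u$]
Suppose that $v$ is an algebraic maximizer of $U$. For each $m$, density and Lemma~\ref{lemma:algebraic} give an Abhyankar maximizer $x$ at which $W_m(x)$ is algebraic over $\kappa$. Then $H(m)\le H(A_0d)$ by Proposition~\ref{prop:constants}. This fails for large $m$.
\end{proof}

\subsection{A descent lemma}\label{section:descent}
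The field $K(u)$ is not spherically complete, so we must return to it from $K'$. We isolate the linear algebra involved.

Let $\varkappa$ be a rational function field in finitely many variables over a field $\kappa_0$ of finite $p$-degree. Put $L'\coloneqq\varkappa((\pi^\R))$, with valuation ring $L'^\circ$. Let $\Lambda\subseteq L'$ be the ring of series whose coefficients span a finite-dimensional $\kappa_0$-space.

Fix real numbers $\nu_1=0,\nu_2,\dots,\nu_\ell$. Let $G\subseteq\mathrm{GL}_\ell$ be the group of matrices that fix the first basis vector, have ones on the diagonal, and have zero $(b,a)$ entry for $b\ne a$ unless $\nu_b<\nu_a$. The \emph{depth} of this entry is $\nu_a-\nu_b$.

Let $\cW$ be a representation of $\mathrm{GL}_\ell$ over $\mathbf F_p$, with a basis of eigenvectors for the diagonal torus. The numbers $\nu_a$ assign a real weight to each basis vector. Let $c\in\cW(\varkappa)$ be a nonzero vector of a single weight $\chi$. A coordinate of weight $\chi-\delta$ has \emph{depth} $\delta$, and $\cW_+$ denotes the part of positive depth. The group $G$ preserves $c+\cW_+$. In this subsection we assume:
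\begin{equation}\label{eq:rigid}
\text{the stabilizer of $c$ in $G(\varkappa^{\mathrm{sep}})$ is trivial.}
\end{equation}
Let $\tau$ be a $p$-basis of $\varkappa$ consisting of the variables and a $p$-basis of $\kappa_0$. Given a power $q$ of $p$, write $a=\sum a_\alpha\tau^\alpha$ with $a_\alpha\in\varkappa^q$ and $0\le\alpha_i<q$.

\begin{lemma}\label{lemma:retraction}
There are powers $q,q'$ of $p$ with the following property. For each matrix entry $\xi$ of depth $\delta$ there is a polynomial $\Psi$ over $\varkappa$, homogeneous of depth $q'\delta$, such that
\[
\xi(\gamma)^{q'}=\Psi\bigl(((\gamma c-c)_\alpha)_\alpha\bigr)\quad\text{for all }\gamma\in G(\varkappa).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the stabilizer scheme of $c$. Separable points are dense in a geometrically reduced variety. So~\eqref{eq:rigid} implies that $\Gamma$ has only the trivial point over every separable extension of $\varkappa$.

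Denote by a subscript $q$ the Weil restriction to $\varkappa^q$, extended back to $\varkappa$. For a field $\Omega\supseteq\varkappa$ we have $\Gamma_q(\Omega)=\Gamma(\Omega[z]/(z_i^q))$, where $\varkappa$ acts through the Taylor map $\tau\mapsto\tau+z$. Setting $z=0$ defines a homomorphism $G_q\to G$. The Taylor map makes $\Frac\Omega[[z]]$ a separable extension of $\varkappa$, so $\varprojlim_q\Gamma_q(\Omega)$ is trivial for every $\Omega$. Hence the pullback of each $\xi$ is nilpotent in $\varinjlim_q\mathcal O(\Gamma_q)$, and therefore in $\mathcal O(\Gamma_q)$ for some $q$.

For this $q$, the pullback of $\xi$ to $G_q$ is constant on the geometric fibres of the orbit map $G_q\to\cW_q$. So some $p$-power of it is a regular function on the orbit. Orbits of unipotent groups on affine varieties are closed, by the Kostant--Rosenlicht theorem, so this function extends to a polynomial $\Psi$. The required identity is linear in $\Psi$, defined over $\varkappa$, and graded by depth. We may therefore take $\Psi$ homogeneous with coefficients in $\varkappa$.
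\end{proof}

\begin{lemma}\label{lemma:descent}
Let $\sigma\in G(L')$ and $b\in c+\cW_+(\Lambda)$ satisfy $\sigma^{-1}b\in c+\cW_+(L'^\circ)$. Then $\sigma\in G(\Lambda)\,G(L'^\circ)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is nontrivial, so that $\cW_+\ne0$. Choose a polynomial $\Delta$ whose powers clear the denominators of all coefficients of $b$, $c$ and the $\Psi$. Suppose that the denominator of $a\in\varkappa$ divides a power of $\Delta$. Let $\hgt(a)$ be the largest of $0$, the degree of $a$, and its pole orders along the factors of $\Delta$. For other $a$, put $\hgt(a)=\infty$. This height is ultrametric on sums and subadditive on products. It satisfies $\hgt(a^p)=p\hgt(a)$ and $\hgt(a_\alpha)\le\hgt(a)+q$.

For $\beta>0$, let $G_\beta$ consist of the matrices in $G(L')$ whose entries of depth $\delta$ have all coefficients of height at most $\beta\delta$. It is a subgroup of $G(\Lambda)$.

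A term $a\pi^{-r}$ in an entry or coordinate of depth $\delta>0$ has \emph{slope} $r/\delta$. For $s\ge0$ there is a unique factorization $\sigma=\sigma_{>s}\sigma_{\le s}$ in $G(L')$, where the off-diagonal terms of the two factors have slopes $>s$ and $\le s$ respectively. It is found by induction on the depth. We claim that $\sigma_{>s}\in G_\beta$ for all $s\ge0$, if $\beta$ is large. The case $s=0$ gives the lemma.

The claim is trivial for large $s$. Each coefficient of $\sigma_{>s}$ is determined by finitely many comparisons $r>s\delta$, since supports are well ordered. It is therefore unchanged when $s$ increases slightly. So the claim passes to decreasing limits of $s$. It remains to show that if it holds for some $s>0$, then it holds for all slightly smaller values.

Put $T\coloneqq\sigma_{>s}^{-1}b-c=\sigma_{\le s}(\sigma^{-1}b)-c$. All terms of $T$ have slope at most $s$, and
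\[
b-c=(\sigma_{>s}c-c)+T+(\sigma_{>s}-1)T.
\]
All terms of $\sigma_{>s}c-c$ have slope greater than $s$. So $T$ is the part of slope at most $s$ of $b-c-(\sigma_{>s}-1)T$. Let $\beta_0$ bound the heights of the coefficients of $b-c$, and let $\delta_0$ and $\delta_1$ be the least and greatest depths in $\cW_+$. By induction on $\delta$, the coefficients of $T$ in depth $\delta$ have height at most
\[
\beta(\delta-\delta_0)+\beta_0\le(1-\delta_0/\delta_1)\beta\delta+\beta_0.
\]

Let $\gamma\in G(\varkappa)$ be formed by the coefficients of slope exactly $s$ in $\sigma_{\le s}$. Since $s>0$, the coefficients of slope $s$ in $T$ form the vector $\gamma c-c$. By Lemma~\ref{lemma:retraction}, an entry of $\gamma$ of depth $\delta$ has height at most $(1-\delta_0/\delta_1)\beta\delta+\beta_1$, with $\beta_1$ independent of $\beta$ and $s$. For large $\beta$ this is at most $\beta\delta$. For $s'$ slightly less than $s$, the matrix $\sigma_{>s'}$ is the product of $\sigma_{>s}$ and the part of $\sigma_{\le s}$ of slope $s$. So it lies in $G_\beta$.
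\end{proof}

\subsection{Proof of Theorem~\ref{thm:variant}}
Let $v$ be an algebraic maximizer of $U_u$, in relative dimension $n$. Scale $\omega$ so that $\|\omega\|_v=1$. We show that $v$ is Abhyankar, which is a contradiction.

\emph{Step 1: a limit valuation.} By density, there is an ultrafilter on the Abhyankar maximizers $x$ that converges to $v$. By Lemma~\ref{lemma:basechange}, we may regard almost all $x$ as maximizers of a single domain $U'$ over $K'$, with function field $F'$. Their limit $v'$ is a maximizer of $U'$ extending $v$. All maximizers of $U'$, including $v'$, are Abhyankar by the case of empty $u$.

Let $w$ be the valuation on $F'$ whose ring consists of the $f$ with $|f|_x\le1$ for almost all $x$. By Proposition~\ref{prop:finite}, one Jacobian $h=\dlog y/\omega$ has $|h|_x=1$ for almost all $x$. By (K1), almost all $x$ are monomial in one transcendence basis $z\subseteq y$ of $F'/K'$. Hence so is $w$. All Jacobians have value at most $1$ at $w$, so $y$ is adapted to $w$.

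\emph{Step 2: a segment of maximizers.} We pass to $p$-th powers of the constants, so that $d$ becomes linear. Put $L'\coloneqq K'^p$, and let $L$ be the closure of $K(u)^p$ in it. We are in the setting of \S\ref{section:descent}, with $\kappa_0=\kappa^p$ and $\varkappa=\kappa^p(u^p)$. The ring $\Lambda$ is dense in $L$. The extension $L'/L$ is regular: the two fields share a $p$-basis, and $L'$ is an immediate extension of the complete defectless field $L$. Thus $F'=\Frac(F_1\otimes_LL')$, where $F_1\coloneqq F\cdot L$.

Choose a finite-dimensional $L$-subspace $V\subseteq F_1$ containing $1$, and put $V'\coloneqq V\otimes_LL'$. Take it so large that
\begin{itemize}
\item the initial forms of $V'$ at $w$ generate $\Gr(w)$ over $\Gr(L')$;
\item the residues of $V'$ at $v'$ have transcendence degree $n$ over $\varkappa$.
\end{itemize}
Since $F$ is dense in $F_1$, it suffices to prove that \emph{$V'$ has a basis in $V$ that is orthonormal at $v'$}.

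Almost all $x$ have this property. Indeed, the completion of $F_1$ at $x$ is a finite defectless extension of the completion of $L\otimes_\varkappa\varkappa(z')$, for a suitable tuple $z'$. So it has an orthonormal basis over $L$, and so does its subspace $V$.

Every finite-dimensional subspace of a valued extension of a spherically complete field has an orthogonal basis~\cite{Bau}. Choose such a basis $e_1=1,e_2,\dots,e_\ell$ of $V'$ for $w$. Apply Lemma~\ref{lemma:cell} to $w$. Let $\Phi$ contain the $e_a$, $y$, $h$, the $f_i$, and the nonzero elements $Q_i(f_i)$, where $Q_i$ is a monic lift of the minimal polynomial of $\tilde f_i$ at $v$. Then every $w_\rho$ is a maximizer of $U'$. At $w_\rho$, the $\tilde f_i$ are algebraic over $\varkappa$, the basis $e$ is orthogonal, and the residues of $V'$ generate the residue field over $\varkappa$.

Almost all $x$ are of the form $w_\rho$. Hence $e$ is orthogonal at $v'$, and the norms $x$ converge to $v'$ uniformly on $V'$. Rescale $e$ to be orthonormal at $v'$. Fix one of these points $x_1$, and join $\log|z|_{x_1}$ to $\log|z|_{v'}$ by a segment. This gives maximizers $x_s$ of the form $w_\rho$, for $0<s\le1$, with
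\[
|e_a|_{x_s}=\exp(s\nu_a),\qquad\nu_1=0.
\]
Let $G$ be the group attached to $(\nu_a)$.

\emph{Step 3: a rational basis.} By the property of $x_1$ noted above, there is a basis $e'$ of $V$ with $e'_1=1$ and $|e'_a-e_a|<|e_a|$ at $x_1$. By Gaussian elimination, we can add to $e'_a$ a combination over $L'$ of the $e'_b$ with $\nu_b<\nu_a$, so that the result has the form
\[
e_a+\sum_{\nu_b\ge\nu_a}r_{ba}e_b,\qquad|r_{ba}|<\exp(\nu_a-\nu_b).
\]
It has the same initial form as $e_a$ at $v'$ and at every $x_s$. Replace $e_a$ by it. Then $e=e'\sigma$ with $\sigma\in G(L')$.

Keeping $e$ fixed, we can arrange that all entries of $\sigma^{-1}$ have norm at most $\exp(2\epsilon)$, for any given $\epsilon>0$. Choose one of the points $x$ whose norm on $V'$ is within a factor $\exp(\epsilon)$ of $v'$. For $a\ne1$, replace $e'_a$ by an element of least $x$-norm in $e'_a+\sum_{\nu_b<\nu_a}Le'_b$. Since $x$ has an orthonormal basis in $V$, this minimum is attained and is the same over $L'$. So it is at most $|e_a|_x$, and hence $|e'_a|_{v'}\le\exp(2\epsilon)$.

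\emph{Step 4: the Chow form.} Let $r$ be the $p$-degree of $F$, and put $\cV\coloneqq V\oplus\bigwedge^rV$. Map $\cV$ linearly to $F_1$, by the inclusion on $V$ and by
\[
a_1\wedge\dots\wedge a_r\mapsto da_1\wedge\dots\wedge da_r/\omega.
\]
This defines an $n$-dimensional variety $Y\subseteq\mathbf P(\cV)$ over $L$. Its Chow form lies in a representation $\cW$ of $\mathrm{GL}(V)$, namely a tensor product of symmetric powers of $\cV^\vee$. Let $c_e\in\cW(L')$ and $\sigma c_e\in\cW(L)$ be its coordinate vectors in the bases $e$ and $e'$. Scale it so that $|c_e|=1$. Let $\bar c\in\cW(\varkappa)$ be the constant term of $c_e$, and let $c$ be the part of $\bar c$ of largest weight.

Fix $s>0$ small. Then $c$ is the reduction of the Chow form for the norm $x_s$. So it is the Chow form of the corresponding special fibre $Y_s$, which has pure dimension $n$. Let $E\coloneqq\kappa(x_s)$, and let $\tilde V\subseteq E$ be the reduction of $V'$. The map above reduces to the map $\tilde V\oplus\bigwedge^r\tilde V\to E$ defined in the same way by $\tilde\omega$. Since $E=\varkappa(\tilde V)$, this map defines an irreducible component $Z$ of $Y_s$ with function field $E$.

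\emph{Step 5: the vector $c$ satisfies~\eqref{eq:rigid}.} Work over $\varkappa^{\mathrm{sep}}$, where $Z$ splits into components $Z_i$ with function fields $E_i$. Consider an element of $\mathrm{GL}(\tilde V)$ that fixes $1$ and preserves $Z_i$. It acts on $E_i$ and on the subring $B_i$ generated by $\tilde V$. Comparing its actions on the two summands of $\tilde V\oplus\bigwedge^r\tilde V$ shows that it preserves $\tilde\omega$.

Choose integers that satisfy the same rational linear relations and the same order relations as the $\nu_a$. They define an action of $\mathbf G_m$ on $\tilde V$ that rescales $c$, hence preserves each $Z_i$. So $B_i$ is graded.

Suppose that the stabilizer of $c$ in $G(\varkappa^{\mathrm{sep}})$ is nontrivial. It is normalized by $\mathbf G_m$, so it is infinite. A subgroup $\Gamma$ of finite index preserves every $Z_i$. It acts faithfully on $\prod E_i$, so its image in the automorphism group of some $E_i$ is infinite.

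Let $P$ be the prime divisor of this $E_i$ given by the degree of the lowest term in $B_i$. Since $\tilde\omega$ is $\mathbf G_m$-invariant, $a(P)=0$. An element of $\Gamma$ that acts nontrivially on $B_i$ adds a nonzero term of lower degree to some homogeneous element, so it moves $P$. Thus the orbit of $P$ is infinite, and $a=0$ on it.

On the other hand, $x_s$ is a maximizer and the $\tilde f_i$ are algebraic. So $a\ge0$ on all prime divisors of $E$, by Lemma~\ref{lemma:move}. By Corollary~\ref{cor:relation}(i) and (K1), there are finitely many frames such that one of them is adapted to each member of the orbit. Each member is therefore monomial in one of finitely many transcendence bases. The elements of these bases are quotients of elements of a finite-dimensional $\Gamma$-stable subspace of $B_i$, so their orders take only finitely many values on the orbit. A valuation has finitely many extensions to a finite extension. Hence the orbit is finite, a contradiction.

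\emph{Step 6: descent.} Let $|c_e-\bar c|\le\exp(-2\lambda)$ with $\lambda>0$. By Step~3, we may assume that $\sigma^{\pm1}$ act on $\cW$ with norm at most $\exp(\lambda)$. The vector $\sigma\bar c$ lies in $c+\cW_+(L')$, and it is within $\exp(-\lambda)$ of $\sigma c_e\in\cW(L)$. Since $\Lambda$ is dense in $L$, some $b\in c+\cW_+(\Lambda)$ has $|b-\sigma\bar c|\le\exp(-\lambda)$. Then $\sigma^{-1}b\in c+\cW_+(L'^\circ)$.

Lemma~\ref{lemma:descent} gives $\sigma=\sigma_1\sigma_2$ with $\sigma_1\in G(L)$ and $\sigma_2\in G(L'^\circ)$. The basis $e'\sigma_1=e\sigma_2^{-1}$ lies in $V$ and is orthonormal at $v'$. This completes the induction. \qed

\section{Piecewise linearity of maximality loci}\label{section:proofs}

Residue characteristic zero is treated in~\cite[\S8]{Tem}, so let $k$ have residue characteristic $p$. We use two known facts.
\begin{itemize}
\item On an $n$-dimensional analytic space, the union of the preimages of the standard skeleton under finitely many morphisms to $\mathbf G_m^n$ is a PL subspace~\cite[Th\'eor\`eme~5.1]{Duc}.
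\item The restriction of $\|\eta\|$ to a PL subspace is PL~\cite[\S8]{Tem}.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}
Embed $k$ in an algebraically closed ground field $K$ of type (b) or (c); for (b), see~\cite{Poo}. All maximizers of domains over $K$ are Abhyankar. In case (b) this is Theorem~\ref{thm:variant}. In case (c) it is Proposition~\ref{prop:tilt} below, whose proof uses Theorem~\ref{thm:main} only in characteristic $p$.

It suffices to treat the members of a finite affinoid cover of $X$. By~\cite[\S1.7]{Hub}, we may assume that $X=\{|f_i|\le1\}\subseteq(\Spec R)^{\mathrm{an}}$, where $R$ is an integral \'etale $k[t_1^{\pm1},\dots,t_n^{\pm1}]$-algebra that is dense in $\mathcal O(X)$. Write $\eta=f(\dlog t)^{\otimes m}$. We may replace $f$ by a close element of $R$ and discard the locus where $|f|$ is small. So assume that $f\in R^\times$.

Put
\[
X'\coloneqq\{|s|^m=|f|\}\subseteq X\times\mathbf G_m,\qquad\omega\coloneqq s\dlog t\wedge\dlog s.
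\]
By (K3), the maximum of $\|\omega\|^m$ on $X'$ equals that of $\|\eta\|$, and the Gauss extension of each point of $M(\eta)$ lies in $M(\omega)$.

Let $c$ be the maximum of $\|\omega\|$ on $X'_K$. By Proposition~\ref{prop:finite}, there are frames $y^{(1)},\dots,y^{(r)}$ over $K$ such that
\begin{equation}\label{eq:certificate}
\min\nolimits_i|\omega/\dlog y^{(i)}|_w\le c
\end{equation}
for all valuations $w$ of the function field that satisfy the inequalities defining $X'$. Bound the degrees of the $y^{(i)}$. Then~\eqref{eq:certificate} is a first-order condition on $c$ and on their coefficients, in the theory of algebraically closed valued fields over $k$. Indeed, it says that the set of points violating the inequality is not Zariski dense.

So the set of bounds for which such frames exist is definable over $k$. Its least element is $c$, and hence $c\in|k^\times|$. By model completeness, the frames can be chosen over $k$.

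The maximum of $\|\omega\|$ on $X'$ is at most $c$ by~\eqref{eq:certificate}, and at least $c$ by (K4). At a point of $M(\omega)$, one of the frames $y=y^{(i)}$ therefore has $\|\dlog y\|=1$. Such a point is monomial in $y$. Otherwise, let $Q$ lift a homogeneous relation of least degree among the initial forms of $y$. This relation is not a $p$-th power, so $|y_j\partial_jQ(y)|>|Q(y)|$ for some $j$. Replacing $y_j$ by $Q(y)$ shows that $\|\dlog y\|<1$.

Finally, write the members of the $y^{(i)}$ as quotients of polynomials in $s$, and let $\Phi\subset R$ be the finite set of their nonzero coefficients. Let $x\in M(\eta)$. At its Gauss extension, the initial forms of the $y^{(i)}$ lie in the field generated by those of $s$ and $\Phi$. So $x$ is monomial in some $n$ elements of $\Phi$. By the two facts recalled above, the compact set $M(\eta)$ is the locus where a PL function on a PL subspace attains its maximum. Hence it is a PL subspace. \qed

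\subsection{Mixed characteristic}

\begin{proposition}\label{prop:tilt}
Over a ground field $K$ of type {\rm(c)}, every maximizer of a domain is Abhyankar.
\end{proposition}

\begin{proof}
Let $v$ be a non-Abhyankar maximizer. By the definition of the metric, there is a frame $t$ with $|t_i|_v=1$ and $\lambda\coloneqq\|\dlog t\|_v>|p|^{1/4}$. Pass to a smaller affinoid $X\ni v$ on which $|\omega/\dlog t|$ is constant and $t$ is an \'etale map to the unit torus $\mathbf T$. Then $v$ maximizes $\|\dlog t\|$ on $X$. By~\eqref{eq:different} and the proof of Lemma~\ref{lemma:finite}, we may also assume that this map has $|\Tr_x|>|p|^{1/4}$ for all $x\in X$.

Adjoining all $p$-power roots of the $t_i$ gives a perfectoid space $X_\infty$. By~\cite[\S7]{Sch}, its tilt is the completed perfection of a compact space $X^\flat$ that is \'etale over the unit torus over $K^\flat$, with coordinates $t^\flat$. There is a continuous map $\mathrm{pr}\colon X^\flat\to X$ that preserves the transcendence degree of residue fields.

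\emph{A comparison of fields.} Let $E/\kappa$ be finitely generated of transcendence degree $\dim X$, with separating basis $\tilde z$. Let $L$ and $L^\flat$ be the unramified extensions, with residue field $E$, of the completed Gauss fields $K(z)$ and $K^\flat(z^\flat)$. The completion $P$ of $L(z^{1/p^\infty})$ tilts to the completed perfection $P^\flat$ of $L^\flat$. Inside $P^\circ/p$ we have $L^\circ/p=L^{\flat\circ}/p^\flat$, compatibly with the derivations $\partial/\partial z_i$.

Suppose that tuples of units $t'$ in $L$ and $t^\flat$ in $L^\flat$ agree modulo $p$, and that their Jacobian determinants with respect to $z$ have common absolute value $J>|p|^{1/4}$. Taylor expansion at a point near $z$ defines an isometric embedding of $L$ in $P$. Newton's method therefore gives such an embedding $\iota$ with $\iota(t')=(t^\flat)^\sharp$.

\emph{From $X$ to $X^\flat$.} Let $x\in X$ be Abhyankar with $J=\|\dlog t\|_x>|p|^{1/4}$. Take $L=\cH(x)$ and $t'=t$, and choose $t^\flat$ accordingly. Then $\iota$, together with the roots of $(t^\flat)^\sharp$, defines a $P$-point of $X_\infty$ over $x$. Its tilt is a $P^\flat$-point of $X^\flat$ whose torus coordinates lie in $L^\flat$. Since $X^\flat$ is \'etale over the torus, it is an $L^\flat$-point. So its image $y\in X^\flat$ has $\mathrm{pr}(y)=x$ and $\|\dlog t^\flat\|_y\ge J$.

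By repeated use of Lemma~\ref{lemma:density}, $v$ is a limit of such points $x$ with $J\to\lambda$. By compactness, some point of $X^\flat$ over $v$ has $\|\dlog t^\flat\|\ge\lambda$. It is not Abhyankar. So Theorem~\ref{thm:main} over $K^\flat$ gives an Abhyankar point $y\in X^\flat$ with $J\coloneqq\|\dlog t^\flat\|_y>\lambda$.

\emph{From $X^\flat$ to $X$.} Take $L^\flat=\cH(y)$ and $x\coloneqq\mathrm{pr}(y)$. Then $\cH(x)\subseteq P$ and $t=(t^\flat)^\sharp$. Choose $t'$ algebraic over $K(z)$, and let $\iota$ be as above. Let $L_0$ and $L_\infty$ be the closures in $P$ of $K(t)$ and $K(t^{1/p^\infty})$. Let $L_0^\flat$ be the closure of $K^\flat(t^\flat)$. We claim that
\begin{equation}\label{eq:degrees}
[\iota(L):L_0]=[L^\flat:L_0^\flat]=[P:L_\infty].
\end{equation}
The second equality follows from tilting. For the first, let $\Omega$ be a completed algebraic closure of $P$. The degree $[\iota(L):L_0]$ counts isometric $K$-embeddings $L\to\Omega$ with $t'\mapsto t$. By Hensel's lemma, these correspond bijectively to $K^\circ$-homomorphisms $L^\circ/p\to\Omega^\circ/p$ with $t'\mapsto t$, taken up to congruence modulo elements of norm at most $|p|/J$. The same set counts the embeddings $L^\flat\to\Omega^\flat$ over $L_0^\flat$. This proves~\eqref{eq:degrees}.

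Put $L_1\coloneqq\iota(L)\cdot\cH(x)\subseteq P$. Formula~\eqref{eq:dual} is preserved by base change, so the trace of $L_1/\iota(L)$ has norm at least $|\Tr_x|$. By~\eqref{eq:different}, the norm of $\dlog t$ computed in $L_1$ exceeds $|p|^{1/2}$. If some monomial $t^\alpha$ with $\alpha\notin p\Z^{\dim X}$ were a $p$-th power in $L_1$, this norm would be at most $|p|$. By Kummer theory, $L_1$ and $L_\infty$ are therefore linearly disjoint over $L_0$.

Now~\eqref{eq:degrees} forces $L_1=\iota(L)$. Hence $\cH(x)\subseteq\iota(L)$, and $\|\dlog t\|_x\ge J>\lambda$. This contradicts the maximality of $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:application}}
The number $\|f\|_\varphi$ is positive, as one sees at an Abhyankar point. We have
\[
|f|e^{-\varphi-A_X}\le\|f\|_{(1+\epsilon)\varphi}\,e^{\epsilon\varphi}.
\]
So for small $a\in k^\times$, the left side is less than $\frac12\|f\|_\varphi$ outside the compact domains
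\[
X_j\coloneqq\{|g_j|\ge|a|\text{ and }|g_j|\ge|g_i|\text{ for all }i\}.
\]
Choose $m\ge1$ with $mc\in\Z$. On $X_j$, the $m$-th power of $|f|e^{-\varphi-A_X}$ is the norm of the pluricanonical form $f^mg_j^{-mc}\omega^{\otimes m}$. The locus in question thus meets each $X_j$ in the empty set or in the maximality locus of this form, and the latter happens for at least one $j$. Apply Theorem~\ref{thm:main}. \qed

\end{document}
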